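\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate,fullpage}
\usepackage[colorlinks,linkcolor=blue]{hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{question}[theorem]{Question}
\numberwithin{equation}{section}

\begin{document}
\title{An exact Ore-type theorem for tournament factors in digraphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study degree sum conditions that force tournament factors in digraphs. Let $r\mid n$ and let $D$ be an $n$-vertex digraph in which $d^+(x)+d^-(y)\ge 2(1-\frac1r)n-1$ whenever $x\ne y$ and $xy$ is not an arc. For $n$ large in terms of $r$ we prove the following:
\begin{enumerate}
\item if $r\ge4$, then $D$ has a $T$-factor for every tournament $T$ on $r$ vertices;
\item if $r\ge5$, then $V(D)$ can be partitioned into $r$-sets each of which contains every non-transitive tournament on $r$ vertices.
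\end{enumerate}
The degree bound is best possible. Statement (1) was previously known for transitive $T$. For large $n$ and $r\ge4$ it contains both the Ore-type theorem of Kierstead and Kostochka and Treglown's directed Hajnal--Szemer\'edi theorem. The proof combines linear programming duality with absorption and does not use the regularity lemma.
\end{abstract}
\maketitle

\section{Introduction}

\subsection{Ore-type conditions for factors}
Given (di)graphs $F$ and $G$, an \emph{$F$-factor} of $G$ is a family of disjoint copies of $F$ that covers $V(G)$. Hajnal and Szemer\'edi~\cite{HS} proved that an $n$-vertex graph with $r\mid n$ and minimum degree at least $(1-\frac1r)n$ has a $K_r$-factor. In fact only the degree sums of non-adjacent vertices matter.

\begin{theorem}[Kierstead--Kostochka~\cite{KK}]\label{KK}
Let $r\mid n$. If $G$ is an $n$-vertex graph with $d(x)+d(y)\ge2(1-\frac1r)n-1$ for all non-adjacent $x\neq y$, then $G$ has a $K_r$-factor.
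\end{theorem}

Our digraphs have no loops and no parallel arcs, but opposite arcs are allowed. In this setting cliques are replaced by tournaments. Treglown~\cite{Tr} showed that, for every $r$-vertex tournament $T$ and large $n\in r\mathbb N$, an $n$-vertex digraph has a $T$-factor if all its in- and out-degrees are at least $(1-\frac1r)n$.

The standard directed form of Ore's condition comes from Woodall's theorem on Hamilton cycles~\cite{Wo}. For factors of $r$-vertex tournaments in an $n$-vertex digraph $D$ it reads
\begin{equation}\label{ore}
d_D^+(x)+d_D^-(y)\ge 2\Big(1-\frac1r\Big)n-1\qquad\text{for all }x\ne y\text{ with }xy\notin E(D).
\end{equation}
Molla and Treglown~\cite{MT} studied this condition for the transitive tournament $T_r$. They proved that it forces a $T_r$-factor when $r=3$, obtained an asymptotic version for all $r$, and asked for the exact threshold. Chang, Wei and Yan answered their question.

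\begin{theorem}[Chang--Wei--Yan~\cite{CWY}, see also~\cite{CDKWY}]\label{trans}
Let $r\ge2$ and $r\mid n$. Every $n$-vertex digraph satisfying \eqref{ore} has a $T_r$-factor.
\end{theorem}

Chang, DeBiasio, Kierstead, Wei and Yan~\cite{CDKWY} derived Theorem~\ref{trans} from Theorem~\ref{KK}, and showed that it holds for all four choices of the two signs in \eqref{ore}. Other tournaments behave differently. Take a complete digraph and delete all arcs entering one vertex, or all arcs leaving it. These two examples show that none of the other three choices of signs forces a factor of a strongly connected tournament. As far as we know, the threshold in \eqref{ore} for general tournaments has remained open, even asymptotically.

\subsection{Our results}
We determine this threshold exactly for all tournaments on at least four vertices.

\begin{theorem}\label{main}
For every $r\ge4$ there is $n_0$ such that, if $n\ge n_0$ and $r\mid n$, then every $n$-vertex digraph satisfying \eqref{ore} has a $T$-factor for every tournament $T$ on $r$ vertices.
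\end{theorem}

The bound cannot be lowered for any $T$. As observed in~\cite{MT}, the complete $r$-partite digraph with parts of sizes $\frac nr+1,\frac nr-1,\frac nr,\dots,\frac nr$ misses \eqref{ore} by one. It has no $T$-factor because its largest part is too big. For $r\ge5$ a single partition serves all non-transitive tournaments, so these may also be mixed freely in a factor.

\begin{theorem}\label{universal}
For every $r\ge5$ there is $n_0$ such that the following holds for $n\ge n_0$ with $r\mid n$. If an $n$-vertex digraph $D$ satisfies \eqref{ore}, then $V(D)$ can be partitioned into $r$-sets each of which contains every non-transitive tournament on $r$ vertices.
\end{theorem}

\noindent\textbf{Related work.}
Minimum total degree $2(1-\frac1r)n-1$ forces a $T_r$-factor by a theorem of Czygrinow, DeBiasio, Kierstead and Molla~\cite{CDKM}. Czygrinow, DeBiasio, Molla and Treglown~\cite{CDMT} extended this to all tournaments when $r\ge4$ and $n$ is large, and Wang~\cite{Wa} treated the cyclic triangle, for which the total degree threshold is larger. These results do not apply under \eqref{ore}, which allows vertices of total degree close to $2(1-\frac2r)n$.

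\section{Proof ideas and a general partition theorem}
We pass to the complement of $D$ and look for $r$-sets that span very few arcs. As in~\cite{CDMT}, our sets span a matching, apart from one small component. If the complement has no almost complete part of order about $n/r$, we use the absorption method of R\"odl, Ruci\'nski and Szemer\'edi~\cite{RRS}, and obtain an almost cover by rounding a fractional matching found through linear programming duality. This scheme builds on~\cite{AFHRRS,KM} and was applied to tournament factors by Cheng, Han, Wang and Wang~\cite{CHWW}. Under a minimum degree condition the dual weights can be handled greedily. Here we add penalties to the linear program and use complementary slackness instead. If almost complete parts do exist, we set them aside, partition the rest, and extend the resulting sets by Hall's theorem.

\subsection{Good sets}
Let $B$ be a digraph on $V$. Write $a(x,y)\in\{0,1,2\}$ for the number of arcs between $x$ and $y$, and define $a(x,U)$ and $a(X,U)$ by summation. Put $d(x)=d^+(x)+d^-(x)$. Two vertices are \emph{adjacent} if $a(x,y)\ge1$ and form a \emph{digon} if $a(x,y)=2$. A \emph{clique} is a set in which all pairs are digons, and an \emph{independent} set spans no arc. An oriented path is \emph{antidirected} if each of its vertices is a source or a sink.

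\begin{definition}
A set $S\subseteq V$ is \emph{thin} if $a(x,S)\le1$ for all $x\in S$. It is \emph{good} if it contains no digon, $B[S]$ has at most one component of order at least three, and that component (if any) is
\begin{itemize}
\item an oriented triangle, or
\item an oriented path on at most five vertices, where the antidirected paths on five vertices are allowed only if $|S|\ge6$, or
\item a \emph{claw}, that is, a star whose centre has out-degree two and in-degree one.
\end{itemize}
\end{definition}

We use the following facts without comment. Thin sets and digon-free triples are good. If $X$ is thin and $a(v,X)\le1$, then $X+v$ is good. The disjoint union of a good set and a thin set is good if no arc joins them.

\begin{theorem}\label{general}
Let $r\ge4$ and let $k$ be sufficiently large. If $B$ is a digraph on $rk$ vertices with
\begin{equation}\label{exact}
d^+(x)+d^-(y)\le2k-1\qquad\text{for every arc }xy,
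\end{equation}
then $V(B)$ can be partitioned into good $r$-sets.
\end{theorem}

The main step is a version that tolerates a small error. From now on $r$ and $k$ are fixed.

\begin{definition}
A \emph{$\beta$-block} is a nonempty set of at most $k$ vertices, each of which forms digons with at least $(1-\beta)k$ vertices of the set. A digraph is \emph{$(t,\gamma,\beta)$-nonextremal} if it has $(t\pm\gamma)k$ vertices, has no $\beta$-block, and satisfies
\begin{equation}\label{approx}
d^+(x)+d^-(y)\le(2+\gamma)k\qquad\text{for every arc }xy.
\end{equation}
\end{definition}

If $B$ is $(t,\gamma,\beta)$-nonextremal and $\gamma'\ge\gamma$, then every induced subdigraph on at least $(t-\gamma')k$ vertices is $(t,\gamma',\beta)$-nonextremal.

\begin{theorem}\label{nonext}
Let $3\le t\le r$ and $1/k\ll\gamma\ll\beta\ll1/r$. If $B$ is $(t,\gamma,\beta)$-nonextremal and $t$ divides $|V(B)|$, then $V(B)$ can be partitioned into good $t$-sets.
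\end{theorem}

\section{Notation and preliminaries}
Constants in hierarchies are chosen from right to left, and constants implicit in $O(\cdot)$ depend only on $r$. In Sections 3--6 we assume $3\le t\le r$ and $1/k\ll\gamma\ll\beta\ll1/r$.

A \emph{fractional matching} of a $t$-uniform hypergraph is a nonnegative weighting $f$ of its edges with $\sum_{e\ni v}f(e)\le1$ for every vertex $v$. Its \emph{size} is $\sum_ef(e)$. We need the following weighted form of the Frankl--R\"odl--Pippenger theorem, and a result on paths in tournaments.

\begin{lemma}[Kahn~\cite{Ka}]\label{kahn}
For all $t$ and $\varepsilon>0$ there is $\delta>0$ with the following property. If a $t$-uniform hypergraph has a fractional matching $f$ of size $m$ with $\sum_{e\supseteq\{x,y\}}f(e)\le\delta$ for all $x\ne y$, then it has a matching of size at least $(1-\varepsilon)m$.
\end{lemma}

\begin{lemma}[Havet--Thomass\'e~\cite{HT}]\label{HT}
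A tournament contains every oriented path of the same order, unless the path is antidirected and the tournament is the cyclic triangle, the regular tournament on five vertices or the Paley tournament on seven vertices.
\end{lemma}

Call a vertex $v$ \emph{light} if $d(v)\le(2+3\gamma)k$ and \emph{heavy} otherwise. The \emph{degree classes} of $B$ are the nonempty sets of vertices with given values of $\lfloor d^+(v)/(\gamma k)\rfloor$ and $\lfloor d^-(v)/(\gamma k)\rfloor$. The next observation plays the part of the complete clusters in~\cite{MT}.

\begin{lemma}\label{classes}
If $B$ satisfies \eqref{approx}, then it has at most $9/\gamma^2$ degree classes, and each of them is independent or consists of light vertices.
\end{lemma}
\begin{proof}
By \eqref{approx} all in- and out-degrees are at most $(2+\gamma)k$, which bounds the number of classes. If the class of $v$ contains an arc $xy$, then $d(v)\le d^+(x)+d^-(y)+2\gamma k\le(2+3\gamma)k$.
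\end{proof}

We say that $B$ is \emph{$(\gamma,\beta)$-tame} if it has no $\beta$-block and its heavy vertices can be covered by at most $\sqrt k$ independent sets. By Lemma~\ref{classes}, nonextremal digraphs are tame. In a tame digraph every clique has at most $(1-\beta)k+1$ vertices, and a set containing no independent $j$-set has at most $j\sqrt k$ heavy vertices.

\begin{lemma}[Exchange Lemma]\label{exchange}
Let $B$ be $(\gamma,\beta)$-tame, let $X$ be thin, and let $U\subseteq V\setminus X$ satisfy $a(v,X)=2$ for all $v\in U$. Suppose that for no $i\in\{0,1,2\}$ can a good set be obtained from $X$ by deleting $i$ vertices and adding $i+1$ vertices of $U$. Then $|U|\le(1-\beta/3)k|X'|$, where $X'$ is the set of vertices of $X$ with a neighbour in $U$.
\end{lemma}
\begin{proof}
For $J\subseteq X$, let $U_J$ be the set of vertices of $U$ with no neighbour in $X\setminus J$. If $|J|=1$, then $U_J$ is a clique, since otherwise we could replace $J$ by two vertices of $U_J$. Similarly, if $|J|=2$, then $U_J$ has no digon-free triple. In this case either $|U_J|\le3\sqrt k$ or $U_J$ has a light vertex $q$. Such a vertex lies in at most $(1+2\gamma)k$ digons, and the vertices of $U_J-q$ that do not form a digon with $q$ are a clique. In all cases $|U_J|\le(1-\beta/3)k|J|$.

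Let $v\in U$. Since $X+v$ is not good, either $v$ forms a digon with a vertex of $X$, or $|X|=4$ and $v$ is the middle vertex of an antidirected path spanning $X+v$. In the second case $B[X]$ consists of two disjoint arcs, and $v$ is adjacent to their two tails or to their two heads. Hence $X'$ has a partition into sets $J$ of size at most two such that the sets $U_J$ cover $U$.
\end{proof}

\begin{lemma}\label{turan}
Let $B$ be $(\gamma,\beta)$-tame, $U\subseteq V$ and $2\le j\le r+1$.
\begin{enumerate}[(i)]
\item If $U$ has no thin $j$-set, then there is a thin set $X\subseteq U$ of fewer than $j$ light vertices such that $a(v,X)\ge2$ for all but $O(\sqrt k)$ vertices $v\in U$.
\item If $|U|\ge(j-\frac12)k$, then $U$ has a thin $j$-set.
\item If $|U|\ge(j-1-\sqrt\gamma)k$, then $U$ has a good $j$-set.
\end{enumerate}
\end{lemma}
\begin{proof}
(i) The set $U$ has $O(\sqrt k)$ heavy vertices. Among the largest thin sets of light vertices in $U$, choose $X$ with the fewest arcs. Suppose that a light vertex $v\in U\setminus X$ has $a(v,X)\le1$. As $X+v$ is not thin, $v$ is adjacent to a non-isolated vertex $x$ of $B[X]$. Then $X-x+v$ is thin and has fewer arcs, a contradiction.

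For this $X$ we have $2|U|-O(\sqrt k)\le a(X,U)\le(2+3\gamma)k|X|$, which proves (ii). If (iii) fails, the same inequalities show that $|X|=j-1$ and that $a(v,X)=2$ for all but $O(\sqrt\gamma k)$ vertices $v\in U$. Lemma~\ref{exchange}, applied to these vertices, gives $|U|\le(1-\beta/3)(j-1)k+O(\sqrt\gamma k)$, a contradiction.
\end{proof}

\begin{lemma}\label{balanced}
Let $B$ be $(t,\gamma,\beta)$-nonextremal and put $\eta=\gamma^{1/3}$. Let $P,Q\subseteq V$ be disjoint, with $|P|+|Q|\ge(4-O(\gamma))k$ and with only $O(\gamma k^2)$ non-adjacent pairs in $P\times Q$. Then all but $O(\eta k)$ vertices of $P$ have at least $|Q|/2-\eta k$ out-neighbours and at least $|Q|/2-\eta k$ in-neighbours in $Q$.
\end{lemma}
\begin{proof}
Keep one arc for each adjacent pair in $P\times Q$. Let $e=|P||Q|-O(\gamma k^2)$ be the number of these arcs and let $p^\pm$ denote the degrees they define. Summing \eqref{approx} over them gives $\sum_x(p^+(x)^2+p^-(x)^2)\le(2+\gamma)k|P||Q|$. Put $h(x)=|Q|/2$ for $x\in P$ and $h(x)=|P|/2$ for $x\in Q$. Then
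\[
\sum_{x\in P\cup Q}\sum_{\pm}\big(p^\pm(x)-h(x)\big)^2\le(2+\gamma)k|P||Q|-(|P|+|Q|)\Big(e-\frac{|P||Q|}2\Big)\le O(\gamma k^3).
\]
So only $O(\eta k)$ terms exceed $(\eta k)^2$.
\end{proof}

\section{The absorption method}
In this section $B$ is $(t,\gamma,\beta)$-nonextremal and $\eta=\gamma^{1/3}$. A set is \emph{tileable} if it can be partitioned into good $t$-sets.

\subsection{The Absorption Lemma}
Our goal is the following.

\begin{lemma}[Absorption Lemma]\label{absorption}
Let $1/k\ll\xi\ll\gamma$. There are sets $A\subseteq M\subseteq V$ with $|A|\le\gamma k$ and $|V\setminus M|=O(\eta k)$ such that $A\cup R$ is tileable whenever $R\subseteq M\setminus A$, $|R|\le\xi k$ and $t$ divides $|A\cup R|$.
\end{lemma}

We derive it from a lemma of Nenadov and Pehova~\cite[Lemma 2.2]{NP}. They state it for factors in graphs, so we give their argument for hypergraphs in the appendix.

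\begin{lemma}\label{NP}
Let $1/N\ll\xi\ll\zeta,1/K,1/t$ and let $H$ be a $t$-uniform hypergraph on $N$ vertices. Suppose that for every $t$-set $S$ and every set $W$ of at most $\zeta N$ vertices there is a set $A_S$ of at most $K$ vertices outside $S\cup W$ such that $H[A_S]$ and $H[A_S\cup S]$ have perfect matchings. Then there is a set $A$ of at most $\zeta N$ vertices such that $H[A\cup R]$ has a perfect matching whenever $R\cap A=\emptyset$, $|R|\le\xi N$ and $t$ divides $|A\cup R|$.
\end{lemma}

\subsection{Good sets through prescribed vertices}

\begin{lemma}\label{root}
Let $u,v$ be distinct vertices of $B$.
\begin{enumerate}[(i)]
\item If $d(u)+d(v)\le(4+6\gamma)k$, then there is a $(t-1)$-set $X\subseteq V\setminus\{u,v\}$ such that $X+u$ and $X+v$ are good.
\item The vertex $v$ lies in a good $t$-set.
\item If $d(v)\le5k/2$, then $v$ lies in a thin $t$-set.
\end{enumerate}
\end{lemma}
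\begin{proof}
For (ii) and (iii) we take $u$ to be a new isolated vertex. Since $d(v)\le(4+2\gamma)k$ by \eqref{approx}, the proof of (i) then gives (ii).

Split $V\setminus\{u,v\}$ into the set $Z$ of vertices adjacent to neither $u$ nor $v$, the set $U_2$ of vertices forming a digon with $u$ or $v$, and the rest $U_1$. Thus $|U_1|+2|U_2|\le d(u)+d(v)$. We may assume that $Z$ has no thin $(t-1)$-set. Let $X_0\subseteq Z$ be given by Lemma~\ref{turan}(i), and write $|X_0|=t-1-\ell$ with $\ell\ge1$. Then
\begin{equation}\label{spill}
0\le a(X_0,U_1)\le(2+3\gamma)k|X_0|-2|Z|+O(\sqrt k)\le2\big(|U_1|+|U_2|-(\ell+1)k\big)+O(\gamma k).
\end{equation}
In particular $\ell\le3$. The set $U_0$ of vertices of $U_1$ with no neighbour in $X_0$ satisfies
\begin{equation}\label{U0}
|U_0|\ge|U_1|-a(X_0,U_1)\ge(2\ell+2)k-d(u)-d(v)-O(\gamma k).
\end{equation}
In (iii), \eqref{spill} gives $\ell=1$ and \eqref{U0} gives a vertex $x\in U_0$. Then $X_0+x+v$ is thin. It remains to prove (i).

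\emph{Case $\ell=1$.} We may assume that $Z$ has no good $(t-1)$-set. By Lemma~\ref{turan}(iii) we then have $|U_1|+|U_2|\ge(2+\sqrt\gamma-O(\gamma))k$, and so $|U_2|\le(2-\sqrt\gamma/2)k$. Now \eqref{spill} gives $a(X_0,U_1)<2|U_1|$, so some $x\in U_1$ has $a(x,X_0)\le1$. Take $X=X_0+x$. In both $X+u$ and $X+v$, the component of $x$ is a path on at most four vertices.

\emph{Case $\ell=2$.} By \eqref{U0}, $U_0$ is too large to be a clique. Add to $X_0$ two vertices of $U_0$ that do not form a digon.

\emph{Case $\ell=3$.} It suffices to find a triple $Y\subseteq U_0$ with $Y+u$ and $Y+v$ good. Let $P$ be the set of vertices of $U_0$ adjacent to $u$ but not to $v$, and define $Q$ with $u$ and $v$ interchanged. By \eqref{U0} we have $|U_0|\ge(4-O(\gamma))k$, and therefore $|P|+|Q|=(4\pm O(\gamma))k$. By symmetry assume $|P|\ge|Q|$.

Suppose that $x\in P$ and $y\in Q$ are not adjacent. If a third vertex $z\in P\cup Q$ has $a(z,\{x,y\})\le1$, then $Y=\{x,y,z\}$ works. Indeed, if say $z\in P$, then $Y+u$ spans a subgraph of a triangle or of the path $xuzy$, while $Y+v$ spans at most two arcs. So we may assume that $d(x)+d(y)\ge(8-O(\gamma))k$ for all such $x,y$, which forces $d^+(x)\ge(2-O(\gamma))k$. The out-neighbours of such a vertex $x$ have in-degree $O(\gamma k)$, so by counting arcs there are only $O(\gamma k)$ such $x$. Thus Lemma~\ref{balanced} applies. Let $P_0$ be the set of vertices of $P$ with at least $|Q|/2-\eta k$ neighbours of each kind in $Q$. Let $P^+$ and $P^-$ be the sets of out- and in-neighbours of $u$ in $P_0$.

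For $x\in P^+$, applying \eqref{approx} to $ux$ gives
\[
|P^+|+|N^-(x)\cap P|\le2k-|Q|/2+O(\eta k)=|P|/2+O(\eta k),
\]
and the same holds with the signs reversed. As $|P^+|+|P^-|=|P|-O(\eta k)$, both sets have size $|P|/2\pm O(\eta k)$. Moreover, each vertex of $P^+$ has $O(\eta k)$ in-neighbours in $P$, and each vertex of $P^-$ has $O(\eta k)$ out-neighbours in $P$.

Suppose that every vertex of $P^-$ receives arcs from all but $k/2$ vertices of $P^+$. By averaging, some $x\in P^+$ sends at least $(|P|-k)/2-O(\eta k)>0$ arcs to $P^-$. For such an arc $xy$ we get $d^+(x)+d^-(y)\ge|P|-k+|Q|-O(\eta k)=(3-O(\eta))k$, contrary to \eqref{approx}. Hence some $y\in P^-$ has at least $k/3$ non-neighbours in $P^+$. Two of them, $x$ and $x'$, are non-adjacent. For $Y=\{x,x',y\}$, the set $Y+u$ spans a claw and $Y+v$ is independent.
\end{proof}

\subsection{Construction of absorbers}
Following the idea of reachability in~\cite{LM}, call distinct vertices $u,v$ \emph{close} if for every set $W$ of at most $\gamma^6k$ vertices there is a $(t-1)$-set $X$ outside $W\cup\{u,v\}$ with $X+u$ and $X+v$ good. Lemma~\ref{root}(i), with $2\gamma$ in place of $\gamma$, shows that
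\begin{equation}\label{close}
u\text{ and }v\text{ are close whenever }d(u)+d(v)\le(4+6\gamma)k.
\end{equation}
A degree class is \emph{large} if it has at least $\gamma^4k$ vertices. The large classes cover all but $9\gamma^2k$ vertices. Any two vertices of a large class are close: this is clear if the class is independent, and otherwise it follows from Lemma~\ref{classes} and \eqref{close}. Let $\Gamma$ be the graph on the large classes in which two classes are joined if a close pair between them survives the deletion of any $\gamma^6k$ or fewer vertices.

\begin{claim}\label{connected}
The classes in some component of $\Gamma$ cover all but $O(\eta k)$ vertices.
\end{claim}
\begin{proof}
Split the components of $\Gamma$ into two nonempty families, covering vertex sets $P$ and $Q$. It suffices to show that $\min\{|P|,|Q|\}=O(\eta k)$ for every such split.

If $u\in P$ and $v\in Q$ satisfy $d(u)+d(v)\le(4+2\gamma)k$, then by \eqref{close} all pairs between their classes are close, which is impossible. It follows that the arcs between $P$ and $Q$ contain no directed cycle, since summing \eqref{approx} around one would produce such a pair. In particular there is no digon between $P$ and $Q$.

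By \eqref{close}, $P$ and $Q$ do not both contain a class of light vertices. So we may assume that every class in $P$ is independent. Consider classes $V_i\subseteq P$ and $V_j\subseteq Q$. If $t=3$, then any two vertices of $V_i$ and any vertex of $V_j$ form a good set. Then $V_i$ and $V_j$ are joined, a contradiction. So $t\ge4$.

A vertex of $V_j$ with at least $\gamma^5k$ non-neighbours in $V_i$ is close to every vertex of $V_i$. Hence there are at most $\gamma^6k$ such vertices, and at most $2\gamma|V_i||V_j|$ pairs in $V_i\times V_j$ are non-adjacent. Apply Lemma~\ref{balanced} to $(P,Q)$ and to $(Q,P)$, and delete the $O(\eta k)$ exceptional vertices. Unless $\min\{|P|,|Q|\}=O(\eta k)$, every remaining vertex has a remaining out-neighbour on the other side. This would give a directed cycle.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{absorption}]
Let $M$ be the union of the classes in the component from Claim~\ref{connected}. Let $u,v\in M$ be distinct and let $|W|\le\gamma^6k/2$. Following a path in $\Gamma$, we find distinct vertices $u=x_0,x_1,\dots,x_m=v$ of $M$, with $m\le18/\gamma^2$, such that consecutive vertices are close and the internal ones avoid $W$. Choose disjoint $(t-1)$-sets $X_1,\dots,X_m$, avoiding $W$ and these vertices, with $X_i+x_{i-1}$ and $X_i+x_i$ good. The set $L=\{x_1,\dots,x_{m-1}\}\cup\bigcup_iX_i$ is a \emph{link} for $u,v$, in the sense that $L+u$ and $L+v$ are tileable.

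Now let $S=\{s_1,\dots,s_t\}\subseteq M$ and $|W|\le\gamma^6k/3$. By Lemma~\ref{turan}(ii) there is a good set $S'=\{s'_1,\dots,s'_t\}\subseteq M\setminus(S\cup W)$. Take disjoint links $L_i$ for $s_i,s_i'$ outside $S\cup S'\cup W$, and put $A_S=S'\cup\bigcup_iL_i$. Both $A_S$ and $A_S\cup S$ are tileable. We call such a set an \emph{absorber} for $S$.

Next let $u\in V$ be arbitrary, $v\in M-u$ and $|W|\le\gamma^6k/4$. Lemma~\ref{root}(ii), with $\gamma^{1/4}$ in place of $\gamma$, gives a $(t-1)$-set $X\subseteq M\setminus(W\cup\{u,v\})$ with $X+u$ good. The union of $X$ and an absorber for $X+v$ avoiding $W+u$ is a link for $u,v$. So the construction of the previous paragraph gives an absorber of size $O(1/\gamma^2)$ for every $t$-set $S\subseteq V$, avoiding any given $\gamma^6k/5$ vertices. Apply Lemma~\ref{NP} with $\zeta=\gamma^7$ to the hypergraph of good $t$-sets in $V$. This gives $A$, and we finish by adding $A$ to $M$.
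\end{proof}

\section{Almost cover}
In this section we prove the following lemma.

\begin{lemma}[Almost Cover Lemma]\label{cover}
Let $1/k\ll\xi\le\gamma$. Every $(t,\gamma,\beta)$-nonextremal digraph has a tileable set that misses at most $\xi k$ vertices.
\end{lemma}

We begin with its fractional version.

\begin{lemma}\label{frac}
Let $1/k\ll\xi\le\gamma$ and let $B$ be $(\gamma,\beta)$-tame with $N=(t\pm\gamma)k$ vertices. Then the hypergraph of good $t$-sets has a fractional matching of size at least $(N-\xi k)/t$.
\end{lemma}
\begin{proof}
Suppose not. Add to $B$ a set $\Omega$ of $t$ isolated \emph{dummy} vertices, and continue to write $V$ for the original vertex set. Let $\mathcal S$ be a family of good $t$-subsets of $V\cup\Omega$ that contains all thin ones. Let $p\ge0$ be a penalty function on $\mathcal S$ that vanishes on independent sets. Consider the linear program
\begin{gather*}
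\text{minimise}\quad\sum_{S\in\mathcal S}f(S)\big(|S\cap\Omega|+p(S)\big)\\
\text{subject to}\quad f,g\ge0,\qquad g(v)+\sum_{S\ni v}f(S)=1\ \ (v\in V),\qquad\sum_{v\in V}g(v)\le\xi k.
\end{gather*}
It is feasible because of the dummy vertices. Fix an optimal solution and call $S$ \emph{used} if $f(S)>0$. By duality there are $\lambda\ge0$ and $w:V\to\mathbb R$, which we extend by $w=1$ on $\Omega$, such that
\begin{enumerate}[(D1)]
\item $w(S)+p(S)\ge0$ for all $S\in\mathcal S$, with equality if $S$ is used;
\item $w(v)\ge-\lambda$ for all $v\in V$, with equality if $g(v)>0$;
\item $\sum_vg(v)=\xi k$ if $\lambda>0$.
\end{enumerate}
Here $w(S)=\sum_{v\in S}w(v)$. Put $Y_\tau=\{v\in V:w(v)\le\tau\}$. Some used set meets $\Omega$, as otherwise $f$ is the required fractional matching. So $\lambda\ge1/t$ by (D1) and (D2), and then $|Y_{-\lambda}|\ge\xi k$ by (D2) and (D3). By (D1), the vertices of negative weight contain no independent $t$-set, so at most $t\sqrt k$ of them are heavy. Finally,
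\begin{equation}\label{avg}
\sum_Sf(S)\ge\frac{N-\xi k}t\ge(1-\gamma)k,\qquad\sum_Sf(S)a(v,S)\le(2+3\gamma)k\quad\text{for light }v\in V.
\end{equation}
We use this program twice.

\emph{First program.} Let $\mathcal S$ consist of the thin $t$-sets, and let $p(S)$ be $\gamma$ times the number of arcs in $S$. Fix a light vertex $v\in Y_{-\lambda}$. We claim that $a(v,S)\ge2$ for every used set $S\not\ni v$. Suppose that $a(v,S)\le1$. If $v$ is adjacent to a non-isolated vertex $x$ of $B[S]$, then $S-x+v$ is thin, has no larger weight and has a smaller penalty. This contradicts (D1). Otherwise let $z\in S$ have maximum weight, so that $w(z)\ge-p(S)/t\ge-\gamma$. Then $S-z+v$ is thin, and its weight plus penalty is at most $-\lambda+2\gamma<0$, which again contradicts (D1).

The sets containing $v$ have total $f$-weight at most one, so \eqref{avg} gives $\sum_Sf(S)\le(1+2\gamma)k$. Consequently
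\begin{equation}\label{dummy}
\sum_Sf(S)|S\cap\Omega|=t\sum_Sf(S)-(N-\xi k)=O(\gamma k).
\end{equation}

\emph{Second program.} Let $\mathcal S$ consist of all good $t$-sets. Put $\Delta=\sqrt\gamma$, and let $p(S)=0$ if $S$ is thin and $p(S)=\Delta$ otherwise. From now on $f,w,\lambda$ and $Y_\tau$ refer to this program. By \eqref{dummy} its optimum is $O(\gamma k)$, so the sets that are not thin have total $f$-weight $O(\Delta k)$.

Let $-\lambda\le\tau\le-3\lambda/4$ and let $S$ be a thin used set. Choose $z\in S$ with $w(z)\ge0$ and put $X=S-z$. A set obtained from $X$ by deleting $i\le2$ vertices and adding $i+1$ vertices of $Y_\tau\setminus S$ has weight at most
\[
i\lambda-\tfrac34(i+1)\lambda\le-\lambda/4<-\Delta.
\]
By (D1) it is not good. In particular $a(v,X)\ge2$ for all $v\in Y_\tau\setminus S$. Let $U_S=\{v\in Y_\tau\setminus S:a(v,S)=2\}$. If $x\in S$ is adjacent to $v\in U_S$, then $S-x+v$ is good, so (D1) gives $w(x)\le w(v)+\Delta$. Lemma~\ref{exchange} now yields
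\begin{equation}\label{US}
|U_S|\le(1-\beta/3)k\,|S\cap Y_{\tau+\Delta}|.
\end{equation}

Let $v\in Y_\tau$ be light. The thin used sets avoiding $v$ have total $f$-weight at least $(1-O(\Delta))k$, and each of them satisfies $a(v,S)\ge2$. By \eqref{avg}, those with $v\in U_S$ still have total $f$-weight at least $(1-O(\Delta))k$. Each of these sets meets $Y_{\tau+\Delta}$, so taking $\tau=-\lambda$ shows that $|Y_{-\lambda+\Delta}|\ge k/2$. Next multiply \eqref{US} by $f(S)$ and sum. Since at most $t\sqrt k\le\Delta|Y_\tau|$ vertices of $Y_\tau$ are heavy, we obtain
\[
(1-O(\Delta))k|Y_\tau|\le(1-\beta/3)k|Y_{\tau+\Delta}|.
\]
Thus $|Y_{\tau+\Delta}|\ge(1+\beta/4)|Y_\tau|$. We apply this with $\tau=-\lambda+i\Delta$ for $1\le i\le m:=\lfloor1/(4t\Delta)\rfloor$ and get $N\ge(1+\beta/4)^mk/2$. This is false because $\gamma\ll\beta$.
\end{proof}

To make the pair weights small we average many fractional matchings, each avoiding the pairs that the earlier ones have saturated. This device is used, for example, by Han~\cite{Ha}.

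\begin{proof}[Proof of Lemma~\ref{cover}]
Let $1/k\ll1/L\ll\xi'\ll\xi$. We construct fractional matchings $f_1,\dots,f_L$ of good $t$-sets in turn. At step $i$, call a pair \emph{saturated} if the sets containing it have total weight more than one under $f_1+\dots+f_{i-1}$. Each vertex lies in at most $tL$ saturated pairs. Turn these pairs into digons. The resulting digraph has no $(\beta/2)$-block, and each independent degree class of $B$ splits into at most $tL+1$ sets that remain independent. By Lemma~\ref{classes} it is therefore $(2\gamma,\beta/2)$-tame. Lemma~\ref{frac} gives $f_i$ of size at least $(|V|-\xi'k)/t$, supported on good sets of $B$ that contain no saturated pair. Under $\frac1L\sum_if_i$ every pair has weight at most $2/L$. Lemma~\ref{kahn} with $\varepsilon=\xi'$ completes the proof.
\end{proof}

\section{The proof of Theorem~\ref{nonext}}
\begin{proof}
Let $1/k\ll\xi\ll\gamma$ and take $A\subseteq M$ from Lemma~\ref{absorption}. Cover $V\setminus M$ greedily by disjoint good $t$-sets outside $A$. This removes $O(\gamma^{1/3}k)$ vertices, so the digraph on the unused vertices outside $A$ is $(t,\gamma^{1/4},\beta)$-nonextremal throughout, and Lemma~\ref{root}(ii) applies at every step. By Lemma~\ref{cover}, the vertices still unused can be tiled except for a set $R\subseteq M\setminus A$ with $|R|\le\xi k$. Since $t$ divides $|V|$, it divides $|A\cup R|$. Hence $A\cup R$ is tileable.
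\end{proof}

\section{The proof of Theorem~\ref{general}}
Let $1/k\ll\gamma_0\ll\gamma_1\ll\dots\ll\gamma_{r+1}\ll1/r$. Let $s\le r$ be the largest integer such that $B$ has $s$ disjoint $\gamma_s$-blocks $C_1,\dots,C_s$. If $s=0$, then Theorem~\ref{nonext} applies, so assume $s\ge1$. Put
\[
\gamma=\gamma_s,\qquad\alpha=\gamma^{1/5},\qquad\beta=\gamma_{s+1},\qquad t=r-s,\qquad C=C_1\cup\dots\cup C_s.
\]
If $t\ge1$, then $B-C$ has no $\beta$-block. Every vertex of $C$ has in- and out-degree at least $(1-\gamma)k$. So \eqref{exact} gives
\begin{equation}\label{touch}
d^+(x)\le(1+\gamma)k\ \text{ if }N^+(x)\cap C\ne\emptyset,\qquad d^-(x)\le(1+\gamma)k\ \text{ if }N^-(x)\cap C\ne\emptyset.
\end{equation}
In particular $a(x,V\setminus C_i)\le4\gamma k$ for all $x\in C_i$.

\subsection{Classifying the vertices}
A vertex $v\notin C$ is \emph{plain} if $a(v,C)\le\alpha^2k$. All but $O(\alpha^3k)$ vertices outside $C$ are plain, so there are $(t\pm O(\alpha^3))k$ plain vertices.

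Let $M_i\supseteq C_i$ be the set of vertices forming digons with at least $(1-\alpha)k$ vertices of $C_i$. By \eqref{touch}, $a(x,V\setminus C_i)\le3\alpha k$ for $x\in M_i$. Hence the sets $M_i$ are disjoint. They contain no plain vertex, so $|M_i\setminus C_i|=O(\alpha^3k)$.

The vertices that are neither plain nor in $\bigcup_iM_i$ are \emph{special}. An index $i$ is \emph{hard} for a special vertex $v$ if $a(v,C_i)\ge(1-\alpha)k$. By \eqref{touch} there are at most two hard indices for $v$. A special vertex $v$ has the following properties.
\begin{enumerate}[(S1)]
\item For each $i$, at least $\alpha k/2$ vertices $x\in C_i$ have $a(v,x)\le1$. If $i$ is not hard, then at least $\alpha k/2$ of them have $a(v,x)=0$.
\item It has at least $\alpha^2k/2$ out-neighbours in $C$ or at least $\alpha^2k/2$ in-neighbours in $C$. So by \eqref{touch} it forms at most $(1-\alpha^2/3)k$ digons outside $C$.
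\item If $v$ has a hard index, then $a(v,V\setminus C)\le(2+2\alpha)k$.
\end{enumerate}
For (S3), note that $d(v)\le(2+2\gamma)k$ if there are arcs in both directions between $v$ and $C$. Otherwise, say, all these arcs leave $v$. Then $v$ has at most $2\alpha k$ out-neighbours outside $C$, and $d^-(v)<2k$.

If $|M_i|>k$, then $M_i$ contains $|M_i|-k$ disjoint pairs that are not digons. Indeed, suppose that a largest such family has $m<|M_i|-k$ pairs, and take two uncovered vertices $x,y\in M_i$. The uncovered vertices form a clique. Each of the $m$ pairs forms at least two digons with $\{x,y\}$, since otherwise we could replace it by two pairs. So $d^+(x)+d^-(y)\ge2(|M_i|-2m-1)+2m\ge2k$, contrary to \eqref{exact}. Fix such a family in every $M_i$ with $|M_i|>k$, and call its members \emph{couples}.

An \emph{item} is a plain vertex, a special vertex or a couple. Put $F=\sum_i\max\{k-|M_i|,0\}=O(\gamma k)$. There are exactly $tk+F$ items, and only $O(\alpha^3k)$ of them are not plain. An item is \emph{anchored} if it is a couple or a special vertex with two hard indices. By \eqref{touch}, each vertex $x$ of an anchored item satisfies
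\begin{equation}\label{anchor}
d^+(x),\,d^-(x)\ge(1-3\alpha)k\qquad\text{and}\qquad a(x,V\setminus C)\le3\alpha k.
\end{equation}

\subsection{Grouping the items}
A \emph{group} is a possibly empty set of items, at most one of them not plain, whose vertex set $G$ satisfies the following:
\begin{itemize}
\item $G$ is good;
\item if the group contains a couple or a special vertex with a hard index, then $G$ is thin;
\item if the group contains an anchored item, then no arc joins that item to the rest of $G$.
\end{itemize}

\begin{claim}\label{groups}
The items can be partitioned into $F$ \emph{long} groups of $t+1$ items and $k-F$ \emph{short} groups of $t$ items.
\end{claim}
\begin{proof}
A single item is a group, which settles $t=0$. Let $t\ge1$. We apply the earlier results to subdigraphs of $B-C$, with $\alpha$ in place of $\gamma$. By Lemma~\ref{turan}(iii) we can greedily choose $F$ disjoint good $(t+1)$-sets of plain vertices. If $t=1$, we are done.

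Let $t\ge3$. We extend each non-plain item in turn to a short group, using $t-1$ unused plain vertices. There are always $(t\pm O(\alpha^3))k$ of these available. For an anchored item, apply Lemma~\ref{turan}(ii) to those that are not adjacent to it, using \eqref{anchor}. For a special vertex with one hard index use (S3) and Lemma~\ref{root}(iii). For a special vertex with no hard index use Lemma~\ref{root}(ii). The number of remaining items is divisible by $t$ and all of them are plain, so Theorem~\ref{nonext} completes the partition.

Finally let $t=2$. Two items \emph{clash} if they do not form a group. Let $c(x)$ be the number of items clashing with $x$. We first show that
\begin{equation}\label{clash}
c(x)+c(y)\le(2-\alpha^2/4)k\qquad\text{if $x$ and $y$ clash and $x$ is not plain.}
\end{equation}
We may ignore clashes with non-plain items, since these contribute $O(\alpha^3k)$. An anchored item clashes with at most $6\alpha k$ plain vertices. Any other item clashes with a plain vertex exactly when they form a digon. So if $y$ is not plain, \eqref{clash} follows from (S2). Let $y$ be plain. If $x$ is anchored, then $y$ is adjacent to a vertex of $x$. By \eqref{anchor} and \eqref{exact}, $y$ then lies in at most $(1+3\alpha)k$ digons, which suffices. Otherwise $x$ is special and $xy$ is a digon. By (S2) and symmetry, assume that $x$ has at least $\alpha^2k/2$ out-neighbours in $C$. Then the number of clashes of $x$ and $y$ with plain vertices is at most $d^+(x)-\alpha^2k/2+d^-(y)$. Together with \eqref{exact}, this proves \eqref{clash}.

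Choose $F$ digon-free triples of plain vertices and $m$ short groups, all disjoint, with $m$ as large as possible. Suppose that $m<k-F$. Then $2(k-F-m)\ge2$ items are uncovered. Let $x,y$ be any two of them. By maximality, the uncovered items clash pairwise, and there are at least two clashes between $\{x,y\}$ and each short group. Thus the items outside the triples contribute at least
\begin{equation}\label{count}
2\big(2(k-F-m)-1\big)+2m\ge2(k-F)
\end{equation}
to $c(x)+c(y)$. By \eqref{clash}, all uncovered items are plain, and this holds for every optimal choice.

If a short group contains a non-plain item, then its plain vertex clashes with both $x$ and $y$. Otherwise an exchange would leave the non-plain item uncovered. So \eqref{count} remains a lower bound when we count only clashes with plain vertices, that is, digons. On the other hand $xy$ is a digon, so by \eqref{exact} the numbers of digons at $x$ and at $y$ sum to at most $2k-1$. Hence some triple $Y$ forms at most one digon with $\{x,y\}$. Say it forms none with $y$, and choose $z\in Y$ that forms none with $x$. Replacing $Y$ by $Y-z+y$ and adding the short group $\{x,z\}$ contradicts the maximality of $m$.
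\end{proof}

\subsection{Completing the groups}
Assign an index to each long group so that every $i$ is assigned $\max\{k-|M_i|,0\}$ times. A group \emph{needs} $i$ unless it is assigned $i$ or contains a couple from $M_i$. The number of groups that need $i$ equals the number of vertices of $M_i$ outside the couples. If we add to each group one such vertex for every index it needs, we obtain $r$-sets. We do this in three steps.

First complete the $O(\alpha^3k)$ groups that contain a non-plain item, choosing greedily from the blocks. We require each new vertex to be non-adjacent to all earlier vertices of its set, with one exception: if the group contains a special vertex $v$ and $i$ is hard for $v$, then the vertex from $C_i$ may be joined to $v$ by one arc. For a group with a special vertex, (S1) offers $\alpha k/2$ candidates, and only $O(\alpha^2k)$ of them are already used or adjacent to another vertex of the set. For a group with a couple, only $O(\alpha k)$ vertices of the block are excluded. The completed sets are good. Indeed, either we have added only isolated vertices, or the group was thin and the component of $v$ is now a path on at most three vertices.

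Second, there are $O(\alpha^3k)$ unused vertices in $\bigcup_i(M_i\setminus C_i)$, and each is adjacent to at most $3\alpha k$ plain vertices. Put each of them into its own untouched short group in which it has no neighbour. Complete these sets greedily from the blocks without creating any arc.

Third, the remaining groups consist of plain vertices, and the unused vertices lie in $C$. Treat $i=1,\dots,s$ in turn. The number of remaining sets that need $i$ equals the number of unused vertices of $C_i$, and is at least $k/2$. Each set has $O(\alpha^2k)$ neighbours in $C_i$, and each vertex of $C_i$ has neighbours in at most $4\gamma k$ sets. By Hall's theorem we can give each set its own vertex of $C_i$ with no neighbour in it. This completes the partition into good $r$-sets. \qed

\section{The proofs of Theorems~\ref{main} and~\ref{universal}}
Let $n=rk$ and let $B$ be the complement of $D$. Since $d_B^\pm=n-1-d_D^\pm$, condition \eqref{ore} is equivalent to \eqref{exact}. By Theorem~\ref{general}, $V(D)$ has a partition into $r$-sets that are good in $B$.

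\begin{claim}\label{embed}
Let $T$ be a non-transitive tournament on $r\ge4$ vertices with a vertex of in-degree at least two and out-degree at least one. If an $r$-set $S$ is good in $B$, then $D[S]$ contains $T$.
\end{claim}
\begin{proof}
Let $R$ be obtained from $T$ by reversing all arcs. It suffices to find a copy of $R$ on $S$ containing $B[S]$, since the reverse of every arc of this copy is then an arc of $D$. The tournament $R$ contains both oriented triangles and the claw. Every oriented path on three vertices lies in a transitive triangle. By Lemma~\ref{HT}, $R$ contains every oriented path on four vertices and, if $r\ge5$, every non-antidirected path on five vertices. If $r\ge6$, then some vertex of $R$ has out-degree at least three. So $R$ has a non-regular subtournament of order five, and it contains the antidirected paths on five vertices too. Thus the largest component of $B[S]$ embeds in $R$. The other components are single arcs or vertices, and they can be placed on any unused vertices.
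\end{proof}

A tournament has at most one sink and at most three vertices of in-degree at most one. So for $r\ge5$ the claim applies to every non-transitive $T$, which proves Theorem~\ref{universal}.

In Theorem~\ref{main}, the transitive case is Theorem~\ref{trans}. It remains to consider a non-transitive $T$ with $r=4$. Some vertex of $T$ is neither a source nor a sink, so Claim~\ref{embed} applies to $T$ or to its reverse. Reversing all arcs of $D$ preserves \eqref{ore}, and the theorem follows. \qed

\section{Concluding remarks}
Theorems~\ref{trans} and~\ref{main} give the exact Ore-type threshold, for large $n$, for every tournament other than the cyclic triangle. Our proof does not cover that case, because it needs $T$ to contain every oriented path on three vertices. Theorems~\ref{KK} and~\ref{trans} hold for all $n$, whereas our method needs $n$ to be large.

\begin{question}
Does \eqref{ore} force a $T$-factor for every tournament $T$ on $r$ vertices and every $n$ divisible by $r$?
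\end{question}

\appendix
\section{The proof of Lemma~\ref{NP}}
We follow~\cite{NP} and use Montgomery's template (\cite{Mo}, see~\cite[Lemma 2.3]{NP}). For every large $m$ there is a bipartite graph of maximum degree at most $40$, with classes $X\cup Y$ and $Z$, where $|X|=|Y|=2m$ and $|Z|=3m$, in which $X'\cup Y$ can be perfectly matched to $Z$ for every $m$-set $X'\subseteq X$. By deleting vertices we may give $X$ any size between $m$ and $2m$.

\begin{proof}
Choose $\xi\ll\sigma\ll q\ll\zeta,1/K,1/t$ with $qN$ and $\sigma N$ integers. Apply the hypothesis repeatedly to $t$-sets consisting of a vertex $v$ and $t-1$ new vertices. This shows that every $v$ lies in at least $\zeta N/(2t)$ edges that are disjoint apart from $v$. By standard concentration bounds, a random choice gives a set $X$ of $qN$ vertices such that, for every $v$, more than $\sigma N$ of these edges lie in $X+v$.

Put $m=|X|-\sigma N$. Identify $X$ with the first part of the template, identify $Y$ with $2m$ further vertices, and identify the vertices $z\in Z$ with further disjoint $(t-1)$-sets $Z_z$. For each edge $xz$ of the template, choose a set $A_{Z_z+x}$ as in the hypothesis, disjoint from everything chosen before. Let $A$ be the union of all these sets, including $X$, $Y$ and the $Z_z$. Since $q$ is small, $|A|\le\zeta N$, and so all the choices are possible.

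Let $R$ be as in the lemma. Cover $R$ greedily by disjoint edges whose other vertices lie in $X$. Then take further disjoint edges inside $X$ until the uncovered part $X'\subseteq X$ satisfies $m\le|X'|<m+t$. This is possible because at most $\sigma N$ vertices of $X$ are ever covered. Since $t$ divides $|A\cup R|$ and $|A\setminus X|\equiv2m+3m(t-1)\equiv-m\pmod t$, we have $|X'|=m$. Take a perfect matching between $X'\cup Y$ and $Z$ in the template. For each of its edges $xz$ use a perfect matching of $A_{Z_z+x}\cup(Z_z+x)$, and for every other edge $xz$ of the template use a perfect matching of $A_{Z_z+x}$. Together these edges form a perfect matching of $H[A\cup R]$.
\end{proof}

\end{document}
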